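\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\bS{\mathbf{S}}
\def\bB{\mathbf{B}}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Donsker's theorem in $L^p$ spaces]{Donsker's theorem in $L^p$ spaces: sharp constants and optimal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the Wasserstein distance in $L^p[0,1]$, $1\leq p<\infty$, between a rescaled random walk and the Brownian motion. If the steps have mean $0$, variance $1$, third moment $\kappa$ and finite moments of all orders, the distance is $(\gamma_p|\kappa|+o(1))\sqrt{\log n/(12\sqrt3\,\pi n)}$, where $\gamma_p$ is the $L^p$ norm of a standard normal variable. The same formula with $\kappa=1$ holds for the uniform empirical process and the Brownian bridge. Firstly, we construct a coupling whose error is an explicit quadratic functional of the Gaussian path, up to a remainder of order $n^{-1/2}$. Secondly, we prove that no coupling does better. Along the way, we show that the rate is $n^{-1/2}$ exactly when $\kappa=0$, and we determine the rate in fractional Sobolev norms.
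\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The quantitative form of Donsker's theorem asks how close a random walk and a Brownian motion can be placed on one probability space. For the uniform norm, the order of the error is given by the theorems of Koml\'os, Major and Tusn\'ady (\cite{KMT1,KMT2}); see the book \cite{CR} for the background. In this paper, we answer the question for the $L^p$ norms with $p<\infty$, including the constant.

Let $\mu$ be a probability measure on $\R$ with mean $0$, variance $1$ and finite moments of all orders, and write $\kappa=\int x^3d\mu$. Let $S_k$ be the random walk with step distribution $\mu$, and let $\bS_n$ be the polygonal function on $[0,1]$ with $\bS_n(k/n)=S_k/\sqrt n$. Let $\alpha_n(x)=\sqrt n\big(F_n(x)-x\big)$ be the empirical process of $n$ independent uniform points in $[0,1]$. Denote the Brownian motion by $\bB$ and the Brownian bridge by $\bB^\circ$. For random elements $U,V$ of a Banach space $E$, put
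\[\W_p(U,V;E)=\inf\big(\E\|U-V\|_E^p\big)^{1/p},\]
where the infimum runs over all couplings. We omit $E$ when $E=L^p[0,1]$.

In 1975 and 1976, Koml\'os, Major and Tusn\'ady obtained couplings with uniform error $n^{-1/2}\log n$, for $\alpha_n$ and for walks with an exponential moment. The matching lower bound comes from the most atypical stretch of about $\log n$ steps, which an $L^p$ norm does not see. Their dyadic construction makes an error of order $n^{-1/2}$ at each of $\log n$ scales, and cancellation between the scales can save a factor $\sqrt{\log n}$; see Rio \cite{R94} and Castelle \cite{Ca} for estimates of this kind. In 1985, Beck \cite{Be} proved the lower bound $n^{-1/2}(\log n)^{(d-1)/2}$ for the empirical process on $[0,1]^d$, and \cite{PB} contains recent lower bounds in higher dimensions. For $d=1$ and $p<\infty$, we know of no earlier lower bound larger than $n^{-1/2}$.

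There were reasons to expect the rate $n^{-1/2}$. It holds at each fixed time, by the work of Rio \cite{R09,R11} and Bobkov \cite{Bob}. In 2022, Lototsky \cite{Lo} observed that it holds in $L^1$ for Gaussian steps, and raised the problem of identifying the situations in which the functional central limit theorem has this rate. Our main result shows that in $L^p[0,1]$ everything is decided by the third moment.

\begin{thm}\label{main}
Let $1\leq p<\infty$, let $\gamma_p=(\E|\xi|^p)^{1/p}$ for a standard normal variable $\xi$, and let
\[\sigma=\big(12\sqrt3\,\pi\big)^{-1/2}.\]

(a). For the random walk,
\[\lim_{n\to\infty}\sqrt{\frac n{\log n}}\;\W_p(\bS_n,\bB)=\sigma\gamma_p|\kappa|.\]
If $\kappa=0$, then $\W_p(\bS_n,\bB)\asymp n^{-1/2}$.

(b). For the empirical process,
\[\lim_{n\to\infty}\sqrt{\frac n{\log n}}\;\W_p(\alpha_n,\bB^\circ)=\sigma\gamma_p.\]
\end{thm}

For example, the cases $p=2$ and $p=1$ of (b) read
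\[\inf\E\int_0^1(\alpha_n-\bB^\circ)^2dx\sim\frac{\log n}{12\sqrt3\,\pi n},\qquad \inf\E\int_0^1|\alpha_n-\bB^\circ|dx\sim\frac1\pi\sqrt{\frac{\log n}{6\sqrt3\,n}}.\]

Our second topic is the form of the best coupling. We define a field $M_k$, $0<k<n$, which is quadratic in the Gaussian path and does not depend on $\mu$. In Theorem \ref{coupling}, we couple the unscaled walk with a Brownian motion so that
\[S_k=B_k+\kappa M_k+O(1),\]
where the remainder is bounded in all moments, uniformly in $k$ and $n$. This is an analog for whole paths of the Cornish--Fisher expansion; compare \cite{R11,Da} in a fixed dimension. This one coupling is asymptotically optimal for all $p$. When $p>1$ and $\kappa\neq0$, every asymptotically optimal coupling has the same leading term, see Corollary \ref{unique}.

Lastly, we consider the Sobolev spaces $W^{\nu,p}[0,1]$ with $0<\nu<\frac12$. Coutin and Decreusefond \cite{CD} obtained slower polynomial rates in such spaces by Stein's method, under weaker moment assumptions. We show in Corollary \ref{sobolev} that the exact order is $n^{\nu-1/2}$ for every $\kappa$. So the logarithm in Theorem \ref{main} disappears at every positive order of smoothness.

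Several known ideas enter the proofs. Bounding a transport cost by the velocity of an Ornstein--Uhlenbeck interpolation goes back to Otto and Villani \cite{OV}. It was combined with Stein's method by Ledoux, Nourdin and Peccati \cite{LNP}, and with pairs of identically distributed variables by Bonis \cite{Bon}. We use an interpolation that conserves the sum of the steps, and we compute its velocity to leading order. Exchangeability of the steps was used for strong approximation in \cite{Ch,BG}, and our replacement of $X_i^2-1$ by a linear term is a static version of the Boltzmann--Gibbs principle \cite{BR}. The lower bound uses a test function built from many scales, in the spirit of Roth \cite{Ro} and Hal\'asz \cite{Ha}. Here the test function must also be close to a gradient on the path space.

The paper is arranged as follows.

In Section 2, we pass to discrete paths, and record a moment inequality and some heat kernel estimates.

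In Section 3, we define the field $M$ and prove that it is asymptotically Gaussian. The constant $\sigma$ is computed there.

In Section 4, we state the coupling theorem (Theorem \ref{coupling}) and the lower bound theorem (Theorem \ref{lower}), and derive Theorem \ref{main} and the two corollaries from them.

Sections 5 and 6 contain the proof of Theorem \ref{coupling}, and Section 7 contains the proof of Theorem \ref{lower}.

We write $L=\log n$ and assume $n\geq8$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, on sites or on times. For a random variable $F$, $\|F\|_p$ is its $L^p$ norm, and $F=O(\lambda)$ means that $\|F\|_p\leq C(p,\mu)\lambda$ for every $p<\infty$.

\section{Discrete paths and the heat kernel}
We treat the random walk and the empirical process together, through their increments.

\subsection{The two models}
\begin{definition}\label{models}
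(a). In model (W), $X_1,\cdots,X_n$ are independent with law $\mu$, and $B$ is a Brownian motion on $[0,n]$.

(b). In model (E), $X_i+1$ is the number of points in $(\frac{i-1}n,\frac in]$ among $n$ independent uniform points, $\mu$ is the centered Poisson law with parameter $1$, and $B$ is a Brownian bridge on $[0,n]$. Here $\kappa=1$.

In both models, $S_k=X_1+\cdots+X_k$ and $B^\circ_k=B_k-\frac knB_n$.
\end{definition}

In both models $X$ is exchangeable and $\E X_1^2-\E X_1X_2=1$.

A \textit{path} is a vector $h=(h_0,\cdots,h_n)$ with $h_0=0$, and we view $S,B,B^\circ$ as paths. We write
\[|u|_p=\Big(\frac1n\sum_k|u_k|^p\Big)^{1/p},\qquad (u,v)=\frac1n\sum_ku_kv_k,\]
where for paths the sums run over $0<k<n$. The unnormalized Euclidean product and norm on $\R^n$ are $\la\cdot,\cdot\ra$ and $|\cdot|$. Let
\[d_p(n)=\inf\big(\E|S-B|_p^p\big)^{1/p}\]
over all couplings. Replacing the time $x$ by $\lfloor nx\rfloor/n$ changes each of $\bS_n(x)$, $\alpha_n(x)$, $\bB(x)$, $\bB^\circ(x)$ by $O(n^{-1/2})$. So the triangle inequality shows that the distance $\W_p$ in either part of Theorem \ref{main} satisfies
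\begin{equation}\label{discrete}
\big|\sqrt n\,\W_p-d_p(n)\big|\lesssim1.
\end{equation}

\begin{lemma}\label{moment}
Let $p\geq2$. Let $\varphi(x)$ and $\varphi(x,y)$ be polynomials with mean zero under $\mu$ and $\mu\otimes\mu$ respectively, and let $(c_i)$, $(c_{ij})$ be random arrays independent of $X$. Then
\[\Big\|\sum_ic_i\varphi(X_i)\Big\|_p^2\lesssim\sum_i\|c_i\|_p^2,\qquad
\Big\|\sum_{i\neq j}c_{ij}\varphi(X_i,X_j)\Big\|_p^2\lesssim\sum_i\Big(\sum_{j\neq i}\big(\|c_{ij}\|_p+\|c_{ji}\|_p\big)\Big)^2.\]
\end{lemma}

\textit{Proof.} In model (W), reveal the coefficients first, and then $X_1,X_2,\cdots$. The $i$-th martingale difference has $L^p$ norm at most a constant times $\|c_i\|_p$ in the first case, and $\sum_j(\|c_{ij}\|_p+\|c_{ji}\|_p)$ in the second. Burkholder's and Minkowski's inequalities give the result.

In model (E), $X$ has the law $\mu^{\otimes n}$ conditioned on $S_n=0$. So any $m\leq\frac34n$ coordinates have a density with respect to $\mu^{\otimes m}$ that is at most
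\[\frac{\max_j\mathbb P(\mathrm{Poisson}(n-m)=j)}{\mathbb P(\mathrm{Poisson}(n)=n)}\lesssim1.\]
Divide $\{1,\cdots,n\}$ into four nearly equal parts. Each sum splits into at most $16$ sums that involve at most $\frac34n$ coordinates, and the first case applies to each. \hfill$\square$

\subsection{The heat kernel}
Let $\Delta$ be the Laplacian on $\{1,\cdots,n\}$ with free ends, $(\Delta f)_i=\sum_{|j-i|=1}(f_j-f_i)$. Besides the constants, $-\Delta$ has the orthonormal eigenvectors and eigenvalues
\[e_j(i)=\sqrt{\frac2n}\cos\frac{\pi j(i-\frac12)}n,\qquad\lambda_j=4\sin^2\frac{\pi j}{2n}\geq\frac{4j^2}{n^2},\qquad1\leq j<n.\]
Let $P_t=e^{t\Delta}$, with kernel $p_t(i,j)$. Define vectors $a^k(t)\in\R^n$ by
\[a^k_i(t)=p_t(k+1,i)-p_t(k,i)\quad\text{for }0<k<n,\qquad a^0(t)=a^n(t)=0.\]
Then
\begin{equation}\label{sumparts}
\sum_ia_i^k(t)=0,\qquad\sum_{i\leq k}(\Delta P_tf)_i=\la a^k(t),f\ra.
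\end{equation}
We write $r_t=\min\{\sqrt t,n\}$ and $\mathsf g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

\begin{lemma}\label{heat}
(a). For $t\geq1$ and $r=r_t$,
\[p_t(k,i)\lesssim r^{-1}e^{-|i-k|/r},\qquad r|a^k_i(t)|+r^2|a^k_i(t)-a^{k-1}_i(t)|\lesssim r^{-1}e^{-|i-k|/r}e^{-t/n^2}.\]

(b). Let $k/n$ converge to a point of $(0,1)$, let $t\to\infty$ with $t/n^2\to0$, and let $(i-k)/\sqrt t\to x$ and $(j-k)/\sqrt t\to y$. Then for each $v>0$,
\[\sqrt t\,p_{vt}(i,j)\to\mathsf g_v(x-y),\qquad t\,a_i^k(vt)\to-\mathsf g_v'(x).\]
\end{lemma}

\textit{Proof.} The kernel on $\mathbb Z$ is $\bar p_t(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{\mathrm i\omega x-2t(1-\cos\omega)}d\omega$. Shifting the contour by $\pm\mathrm i/\sqrt t$ bounds its $m$-th difference by $C_mt^{-(m+1)/2}e^{-|x|/\sqrt t}$. Rescaling $\omega$ by $\sqrt t$ gives the limits in (b) for $\bar p_t$. By reflection,
\[p_t(i,j)=\sum_{l\in\mathbb Z}\big(\bar p_t(i-j+2ln)+\bar p_t(i+j-1+2ln)\big).\]
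This gives (b), and (a) for $t\leq n^2$. For $t\geq n^2$, (a) follows from the eigenvector expansion. \hfill$\square$

\section{The quadratic field and its Gaussian limit}
In this section, we introduce the leading term of the optimal error.

\begin{definition}\label{field}
(a). For a path $h$ and $t\geq1$, let
\[x_i(t,h)=-t^{1/4}\sum_{k=1}^{n-1}a_i^k(t)h_k,\qquad q_k(t,h)=-\frac1{2\sqrt t}\sum_{i=1}^na_i^k(t)\big(x_i(t,h)^2-\sqrt t\,p_{2t}(i,i)\big).\]

(b). For $0\leq s\leq1$, let
\[M_k(s)=\int_{n^{2-2s}}^{n^2}q_k(t,B^\circ)dt,\qquad M_k=M_k(1),\qquad\hat M_k=\frac{M_k}{\sigma\sqrt L}.\]
\end{definition}

If $g_i=h_i-h_{i-1}$ are the increments of $h$, summation by parts gives
\begin{equation}\label{slope}
x_i(t,h)=t^{1/4}\big((P_tg)_i-p_t(i,n)h_n\big).
\end{equation}
So $x_i(t,B^\circ)$ is the normalized slope of $B^\circ$ near $i$ at the scale $\sqrt t$. For $t\leq n^2$, it is a centered Gaussian variable with bounded variance.

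\begin{proposition}\label{clt}
(a). $q_k(t,B^\circ)=O(1/t)$ for $1\leq t\leq n^2$, and $M_k(s)-M_k(s')=O\big(\sqrt{L|s-s'|}\big)$.

(b). If $k/n$ converges to a point of $(0,1)$, then $M_k(\cdot)/(\sigma\sqrt L)$ converges in law in $C[0,1]$ to a standard Brownian motion.
\end{proposition}

\textit{Proof.} (a). The increment vector of $B^\circ$ is $\sum_{j=1}^{n-1}\xi_je_j$ with independent standard normal $\xi_j$. By (\ref{sumparts}) and (\ref{slope}),
\[q_k(t,B^\circ)=\sum_{j,l}A_t(j,l)\big(\xi_j\xi_l-\E\xi_j\xi_l\big),\qquad A_t(j,l)=-\frac12e^{-t(\lambda_j+\lambda_l)}\la a^k(t),e_je_l\ra.\]
The product $e_je_l$ has Lipschitz constant at most $C(j+l)/n^2$. Since $\sum_ia_i^k=0$ and $\sum_i|a_i^k||i-k|\lesssim1$, we get
\begin{equation}\label{matrix}
|A_t(j,l)|\lesssim\frac{j+l}{n^2}e^{-4t(j^2+l^2)/n^2}.
\end{equation}
Hence the covariance $C(t,t')=\E\,q_k(t,B^\circ)q_k(t',B^\circ)=2\sum_{j,l}A_t(j,l)A_{t'}(j,l)$ satisfies
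\begin{equation}\label{cov}
|C(t,t')|\lesssim(t+t')^{-2}.
\end{equation}
Integration gives (a) in $L^2$. All moments are equivalent on the second Wiener chaos, so (a) follows.

(b). Tightness follows from (a) and Kolmogorov's criterion. It remains to show that for each step function $\phi$ on $[0,1]$, the variable $L^{-1/2}\int\phi\,dM_k$ is asymptotically normal with variance $\sigma^2\int\phi^2$.

First, we compute the variance. By Wick's formula,
\[C(t,t')=\frac12\sum_{i,j}a_i^k(t)a_j^k(t')\Big(p_{t+t'}(i,j)-\frac1n\Big)^2.\]
Fix $0<s<1$ and $v>0$, and put $t=n^{2-2s}$, $T=1+v$. Using Lemma \ref{heat}, the identity $\mathsf g_T^2=(8\pi T)^{-1/2}\mathsf g_{T/2}$ and Plancherel's formula, we obtain
\[\begin{aligned}
t^2C(t,vt)&\to\frac12\iint\mathsf g_1'(x)\mathsf g_v'(y)\mathsf g_T(x-y)^2dxdy\\
&=\frac1{2\sqrt{8\pi T}}\cdot\frac1{2\pi}\int_\R\omega^2e^{-3T\omega^2/2}d\omega=\frac1{24\sqrt3\,\pi T^2}=\frac{\sigma^2}{2(1+v)^2}.
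\end{aligned}\]
Extend $\phi$ by zero. By (\ref{cov}) and dominated convergence,
\[\frac1L\mathrm{Var}\int\phi\,dM_k=2\int_0^1\int_0^\infty\phi(s)\phi\Big(s-\frac{\log v}{2L}\Big)t^2C(t,vt)\,dvds\to\sigma^2\int_0^1\phi^2ds.\]

Next, $\int\phi\,dM_k$ is a centered quadratic form in $(\xi_j)$. By (\ref{matrix}), its matrix has entries at most $C/(j+l)$ in absolute value. By Hilbert's inequality, its eigenvalues are bounded uniformly in $n$. So $L^{-1/2}\int\phi\,dM_k$ has the law of $\sum_j\theta_j(\xi_j^2-1)$ with $\max_j|\theta_j|\to0$, and Lindeberg's theorem applies. \hfill$\square$\vspace{0.2cm}

Taking $k=\lceil yn\rceil$ and integrating over $y\in(0,1)$, we conclude that
\begin{equation}\label{average}
\frac1n\sum_{0<k<n}\E F(\hat M_k)\to\E F(\xi)
\end{equation}
for every continuous function $F$ of polynomial growth.

\section{The coupling theorem and the lower bound theorem}
We now state the two results behind Theorem \ref{main}. They hold in both models, and they will be proved in Sections 5 to 7.

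\subsection{The two theorems}
\begin{theorem}\label{coupling}
For each $n$, there is a coupling of $S$ and $B$ such that
\[S_k-B_k=\kappa M_k+O(1),\qquad0<k<n.\]
In addition, $(S_k-B_k)-(S_l-B_l)=O\big(\log(2+|k-l|)\big)$ for $0\leq k,l\leq n$.
\end{theorem}

The second theorem says that the error of an arbitrary coupling correlates with odd functions of $\hat M$ in the same way as $\kappa M$ does. The field $M$ is always computed from the Gaussian path of the coupling at hand.

\begin{theorem}\label{lower}
Let $f\in C_c^\infty(\R)$ be odd, and take any coupling of $S$ and $B$ for each $n$.

(a). If $\E|S-B|_p^p\lesssim L^{p/2}$ for some $p>1$, then
\[\lim_{n\to\infty}L^{-1/2}\,\E\big(f(\hat M),S-B\big)=\kappa\sigma\,\E[\xi f(\xi)].\]

(b). In all cases,
\[\liminf_{n\to\infty}L^{-1/2}\|f\|_\infty\,\E|S-B|_1\geq|\kappa|\sigma\,\E[\xi f(\xi)].\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
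By Theorem \ref{coupling} and (\ref{average}),
\[\limsup_{n\to\infty}L^{-1/2}d_p(n)\leq\sigma\gamma_p|\kappa|.\]
Let $p'$ be the conjugate exponent. Apply Theorem \ref{lower} to optimal couplings, using (b) if $p=1$, and (a) with H\"older's inequality and (\ref{average}) if $p>1$. We get
\[\|f(\xi)\|_{p'}\liminf_{n\to\infty}L^{-1/2}d_p(n)\geq\sigma|\kappa|\,\E[\xi f(\xi)].\]
The supremum of $\E[\xi f(\xi)]/\|f(\xi)\|_{p'}$ over nonzero odd $f\in C_c^\infty(\R)$ is $\gamma_p$. Together with (\ref{discrete}), this proves both limits.

If $\kappa=0$, Theorem \ref{coupling} gives $d_p(n)\lesssim1$, so $\W_p(\bS_n,\bB)\lesssim n^{-1/2}$. Conversely, $\bS_n$ is affine on each interval $I=[\frac{i-1}n,\frac in]$. By scaling, the $p$-th power of the $L^p(I)$ distance from $\bB$ to the affine functions has mean $cn^{-1-p/2}$ with $c>0$. Summing over the $n$ intervals gives $\W_p(\bS_n,\bB)\gtrsim n^{-1/2}$. \hfill$\square$

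\subsection{Uniqueness and Sobolev norms}
\begin{corollary}\label{unique}
Let $1<p<\infty$ and $\kappa\neq0$. If a sequence of couplings satisfies $\E|S-B|_p^p\sim d_p(n)^p$, then $\E|S-B-\kappa M|_p^p=o(L^{p/2})$.
\end{corollary}

\textit{Proof.} Let $U=(S-B)/(\kappa\sigma\sqrt L)$. For the norm $(\E|\cdot|_p^p)^{1/p}$, the norms of $U$ and $\hat M$ both tend to $\gamma_p$. By Theorem \ref{lower} (a) and (\ref{average}), $\E\big(f(\hat M),\frac12(U+\hat M)\big)\to\E[\xi f(\xi)]$. Optimizing over $f$ as above, the norm of $\frac12(U+\hat M)$ also tends to $\gamma_p$. The claim follows from the uniform convexity of $L^p$ spaces. \hfill$\square$\vspace{0.2cm}

For $0<\nu<1$, the space $W^{\nu,p}[0,1]$ has the norm given by
\[\|u\|_{W^{\nu,p}}^p=\int_0^1|u|^pdx+\int_0^1\int_0^1\frac{|u(x)-u(y)|^p}{|x-y|^{1+\nu p}}dxdy.\]

\begin{corollary}\label{sobolev}
For $0<\nu<\frac12$ and $1\leq p<\infty$, $\W_p(\bS_n,\bB;W^{\nu,p})\asymp n^{\nu-1/2}$.
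\end{corollary}

\textit{Proof.} Take the coupling of Theorem \ref{coupling}, and fill in $B$ between the integers with independent Brownian bridges. Let $U=\sqrt n(\bS_n-\bB)$ and $d=n|x-y|$. Then $U(x)=O(\sqrt L)$, and $U(x)-U(y)$ is $O(\sqrt d)$ for $d\leq1$ and $O(\log(2+d))$ for $d\geq1$. Integration gives $\E\|U\|_{W^{\nu,p}}^p\lesssim n^{\nu p}$. For the lower bound, restrict the double integral to the $n$ squares $I\times I$ with $I=[\frac{i-1}n,\frac in]$. By scaling, the minimum of this integral for $\bB$ minus an affine function has mean $cn^{\nu p-1-p/2}$ on each square. \hfill$\square$

\section{Transpositions and conditional expectations}
Let $Z$ be a standard Gaussian vector in $\R^n$ independent of $X$, and let $\Pi$ be the orthogonal projection onto the vectors with sum zero. For $t>0$, the operator $Q_t=(1-P_{2t})^{1/2}$ vanishes on the constants and is invertible on the range of $\Pi$. Define
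\[Y_t=P_tX+Q_tZ,\qquad\zeta=\zeta(t)=P_tQ_t^{-1}\Pi Z.\]
Differentiating in the eigenvector basis, we find
\begin{equation}\label{velocity}
\dot Y_t=\Delta P_t(X-\zeta).
\end{equation}
The goal of this section is the following estimate, which identifies the conditional expectation of (\ref{velocity}).

\begin{proposition}\label{key}
Let $t\geq1$, $r=r_t$ and $1\leq k\leq n$. Let $a\in\R^n$ satisfy $\sum_ia_i=0$ and $|a_i|\leq r^{-1}e^{-|i-k|/(2r)}$. Then
\[\E\big[\la a,X-\zeta\ra\,\big|\,Y_t\big]=\frac\kappa2\sum_ia_i\big((P_tY_t)_i^2-p_{2t}(i,i)\big)+O\big(r^{-9/8}+(rn)^{-1/2}\big).\]
In particular, the left side is $O(1/r)$.
\end{proposition}

We fix $t,k,a$ until the end of the section, and write $Y=Y_t$.

\subsection{The transposition identity}
Let $\mathbf1_i$ be the $i$-th coordinate vector. For two sites $i,j$, put
\[z_{ij}=P_tQ_t^{-1}(\mathbf1_i-\mathbf1_j),\quad\beta_{ij}=|z_{ij}|^2,\quad\zeta_{ij}=\zeta_i-\zeta_j=\la z_{ij},Z\ra,\quad\delta_{ij}=X_i-X_j.\]
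Since $(e^{2t\lambda}-1)^{-1}\leq(2t\lambda)^{-1}$, and the effective resistance between $i$ and $j$ is $|i-j|$, we have
\begin{equation}\label{resistance}
\beta_{ij}\leq\frac1{2t}\big\la(-\Delta)^{-1}(\mathbf1_i-\mathbf1_j),\mathbf1_i-\mathbf1_j\big\ra\leq\frac{|i-j|}{r^2}.
\end{equation}
Consider the map
\[T_{ij}(X,Z)=\big(X-\delta_{ij}(\mathbf1_i-\mathbf1_j),\,Z+\delta_{ij}z_{ij}\big).\]
It is an involution that exchanges $X_i$ and $X_j$ and leaves $Y$ unchanged.

\begin{lemma}\label{swap}
Let $\tau_{ij}=\tanh\big(\frac12\delta_{ij}\zeta_{ij}+\frac14\delta_{ij}^2\beta_{ij}\big)$. If $F=F(X,Z)$ is integrable and $F\circ T_{ij}=-F$, then $\E[F|Y]=\E[F\tau_{ij}|Y]$.
\end{lemma}

\textit{Proof.} We drop the indices. Let $\ell=\exp(-\delta\zeta-\frac12\delta^2\beta)$. The Gaussian shift formula and the exchangeability of $X$ give $\E[H\circ T]=\E[H\ell]$ whenever $H\ell$ is integrable. Also $\ell\circ T=1/\ell$ and $1-\tau=2\ell/(1+\ell)$. Taking $H=2F/(1+\ell)$, we get $-\E[F(1-\tau)]=\E[F(1-\tau)]$, so this expectation is zero. The same holds after multiplying $F$ by a bounded function of $Y$. \hfill$\square$\vspace{0.2cm}

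By Taylor's formula when $\beta_{ij}\leq1$, and by $|\tau_{ij}|\leq1$ otherwise,
\begin{equation}\label{tanh}
\tau_{ij}=O(\beta_{ij}^{1/2}),\quad\tau_{ij}=\tfrac12\delta_{ij}\zeta_{ij}+O(\beta_{ij}),\quad\tau_{ij}=\tfrac12\delta_{ij}\zeta_{ij}+\tfrac14\delta_{ij}^2\beta_{ij}+O(\beta_{ij}^{3/2}).
\end{equation}

\subsection{Averaging over a larger interval}
We will exchange the steps near $k$ with steps from an interval somewhat longer than $r$. It has to be long enough that its averages are negligible, and short enough that $\beta_{ij}$ stays small.

Let $N=\min\{\lceil r^{5/4}\rceil,n\}$, and let $b$ be the uniform probability vector on an interval of $N$ sites containing $k$. Put
\[\beta=N/r^2,\qquad\rho_i=1+|i-k|/r,\qquad\tilde\zeta_i=\zeta_i-\la b,\zeta\ra.\]
Then $r^{-1}\leq\beta\leq2r^{-3/4}$. By (\ref{resistance}), $\beta_{ij}\leq\beta\rho_i$ whenever $b_j\neq0$, and therefore $\E\tilde\zeta_i^2\leq\beta\rho_i$.

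Suppose that $|c_i|\lesssim r^{-1}\rho_i^{-4}$, that $\varphi$ is a polynomial with mean zero under $\mu\otimes\mu$, and that $\Xi_{ij}$ are functions of $Z$ with $\Xi_{ij}=O(\lambda\rho_i)$ whenever $b_j\neq0$. Then Lemma \ref{moment} gives
\begin{equation}\label{cancel}
\sum_{i\neq j}c_ib_j\,\Xi_{ij}\,\varphi(X_i,X_j)=O(\lambda r^{-1/2})=O(\lambda\beta^{1/2}).
\end{equation}

\begin{definition}
(a). A small linear statistic is a variable $\Theta=\la v,X\ra+\la v',Z\ra$, where $v,v'$ are deterministic, $\max_i|v_i|\leq\beta$ and $|v|^2+|v'|^2\leq\beta$.

(b). Let $\kappa_1=1$ and $\kappa_2=\kappa$. For $m=1,2$, define
\[R_i^{(m)}=\sum_jb_j\big(X_i^m-X_j^m-\kappa_m\zeta_{ij}\big)=X_i^m-\la b,X^m\ra-\kappa_m\tilde\zeta_i,\]
where powers of vectors are taken coordinatewise.
\end{definition}

\begin{lemma}\label{null}
Let $m\in\{1,2\}$, and let $c\in\R^n$ satisfy $|c_i|\leq r^{-1}\rho_i^{-4}$. Suppose that either $\Theta_i=\tilde\zeta_i$ for all $i$, or all $\Theta_i$ equal one small linear statistic $\Theta$. Then
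\[\E\Big[\sum_ic_iR_i^{(m)}\Theta_i\,\Big|\,Y\Big]=constant+O(\beta^{3/2}).\]
\end{lemma}

\textit{Proof.} Fix $i\neq j$ with $b_j\neq0$. In both cases, $\Theta_i=O(\sqrt{\beta\rho_i})$, and $\Theta_i\circ T_{ij}=\Theta_i+\delta_{ij}\theta_{ij}$ for a deterministic number $\theta_{ij}$ with $|\theta_{ij}|\leq3\beta\rho_i$. So $\Theta_i+\frac12\delta_{ij}\theta_{ij}$ is invariant under $T_{ij}$, while $F=X_i^m-X_j^m$ changes sign. By Lemma \ref{swap} and (\ref{tanh}),
\[\begin{aligned}
\E[F\Theta_i|Y]&=\E\big[F\tau_{ij}(\Theta_i+\tfrac12\delta_{ij}\theta_{ij})-\tfrac12F\delta_{ij}\theta_{ij}\,\big|\,Y\big]\\
&=\E\big[\tfrac12F\delta_{ij}(\zeta_{ij}\Theta_i-\theta_{ij})\,\big|\,Y\big]+O\big((\beta\rho_i)^{3/2}\big).
\end{aligned}\]
The polynomial $\varphi(x,y)=\frac12(x^m-y^m)(x-y)-\kappa_m$ has mean zero under $\mu\otimes\mu$, and we have shown that
\[\E\big[(F-\kappa_m\zeta_{ij})\Theta_i\,\big|\,Y\big]=-\kappa_m\theta_{ij}+\E\big[\varphi(X_i,X_j)(\zeta_{ij}\Theta_i-\theta_{ij})\,\big|\,Y\big]+O\big((\beta\rho_i)^{3/2}\big).\]
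Multiply by $c_ib_j$ and sum over $i\neq j$. The first term gives a constant, and the last gives $O(\beta^{3/2})$. If $\Theta_i=\tilde\zeta_i$, the middle term gives $O(\beta^{3/2})$ by (\ref{cancel}) with $\lambda=\beta$. If $\Theta_i=\Theta$, we take $\Theta$ out of the sum, apply (\ref{cancel}) to $\zeta_{ij}$ and to $\theta_{ij}$ separately, and get the same bound from H\"older's inequality. \hfill$\square$

\subsection{Proof of Proposition \ref{key}}
Let $\varepsilon=\beta^{3/2}+(rN)^{-1/2}$, so that $\varepsilon\lesssim r^{-9/8}+(rn)^{-1/2}$. Write $F\approx F'$ if $\E[F-F'|Y]$ is a constant plus $O(\varepsilon)$. Let $\eta=P_tY=P_{2t}X+P_tQ_tZ$. By Lemma \ref{moment}, Lemma \ref{heat} and (\ref{resistance}),
\begin{equation}\label{sizes}
\begin{gathered}
\eta_i=O(r^{-1/2}),\qquad\la a,\zeta\ra=\sum_ia_i\zeta_{ik}=O(r^{-1/2}),\\
\la b,X\ra=O(N^{-1/2}),\qquad\la b,X^2-1\ra=O(N^{-1/2}).
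\end{gathered}
\end{equation}

\textit{Claim 1: $\la a,X-\zeta\ra\approx\frac12\sum_ia_i(X_i^2-1)\tilde\zeta_i$.}

Since $\sum_ia_i=0$, the left side equals $\sum_{i\neq j}a_ib_j(\delta_{ij}-\zeta_{ij})$. By Lemma \ref{swap} with $F=\delta_{ij}$, and by (\ref{tanh}),
\[\la a,X-\zeta\ra\approx\sum_{i,j}a_ib_j\big(\tfrac12\delta_{ij}^2-1\big)\zeta_{ij}+\tfrac14\sum_{i\neq j}a_ib_j\beta_{ij}\delta_{ij}^3.\]
The last sum is $O(\beta^{3/2})$ by (\ref{cancel}). In the first sum, we insert
\[\tfrac12\delta_{ij}^2-1=\tfrac12(X_i^2-1)+\tfrac12(X_j^2-1)-X_iX_j.\]
The first term gives the right side of the claim. The second gives $\frac12\la a,\zeta\ra\la b,X^2-1\ra$, and the third gives $\la a,X\ra\la b\tilde\zeta,X\ra-\la a\tilde\zeta,X\ra\la b,X\ra$. These are $O((rN)^{-1/2})$ by (\ref{sizes}) and Lemma \ref{moment}.

\textit{Claim 2: $\sum_ia_i(X_i^2-1)\tilde\zeta_i\approx\kappa\sum_ia_i\tilde\zeta_i^2$.}

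The difference of the two sides is $\sum_ia_iR_i^{(2)}\tilde\zeta_i+\la b,X^2-1\ra\la a,\zeta\ra$. So the claim follows from Lemma \ref{null} and (\ref{sizes}).

\textit{Claim 3: $\sum_ia_i\tilde\zeta_i^2\approx\sum_ia_i\eta_i^2$.}

Since $P_tQ_tZ=(1-P_{2t})\zeta$, we have $\eta-\la b,X\ra=\tilde\zeta+P_{2t}R^{(1)}$. Therefore
\[\big(\eta_i-\la b,X\ra\big)^2-\tilde\zeta_i^2=\sum_lp_{2t}(i,l)R_l^{(1)}\Theta^{(i)},\qquad\Theta^{(i)}=2\tilde\zeta_i+(P_{2t}R^{(1)})_i.\]
By Lemma \ref{heat}, $p_{2t}(i,l)\lesssim\rho_i^4r^{-1}\rho_l^{-4}$. The coefficient of $X$ in $\Theta^{(i)}$ is $p_{2t}(i,\cdot)-b$, and its Gaussian part has variance at most $C\beta\rho_i$. So $\Theta^{(i)}$ is $C\rho_i$ times a small linear statistic. By Lemma \ref{null}, the conditional expectation of the display is a constant plus $O(\rho_i^5\beta^{3/2})$. Now sum against $a_i$. By (\ref{sizes}),
\[\sum_ia_i\big(\eta_i-\la b,X\ra\big)^2=\sum_ia_i\eta_i^2-2\la b,X\ra\la a,\eta\ra=\sum_ia_i\eta_i^2+O(\varepsilon),\]
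and Claim 3 follows.

The three claims give $\E[\la a,X-\zeta\ra|Y]=\frac\kappa2\sum_ia_i\eta_i^2+C_0+O(\varepsilon)$ with a constant $C_0$. To find $C_0$, we take expectations. The left side has mean zero by exchangeability. Since $\E X_1^2-\E X_1X_2=1$, we have $\E\eta_i^2=p_{2t}(i,i)+\E X_1X_2$. Hence $C_0=-\frac\kappa2\sum_ia_ip_{2t}(i,i)+O(\varepsilon)$. The last assertion of the proposition follows from (\ref{sizes}). \hfill$\square$

\section{Construction of the coupling}
In this section, we prove Theorem \ref{coupling} by moving the steps along the averaged velocity of $Y_t$.

\subsection{The flow}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Suppose that a weakly continuous family $(m_t)_{0\leq t\leq1}$ of probability measures on $\R^n$ solves $\partial_tm_t+\mathrm{div}(V_tm_t)=0$, where $V$ is Borel and $\int_0^1\int|V_t|^2dm_tdt<\infty$. Then there is a random absolutely continuous curve $y_t$ with marginals $m_t$, such that $\dot y_t=V_t(y_t)$ for almost every $t$.

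The laws of $Y_t$ solve this equation with $V_t(y)=\E[\dot Y_t|Y_t=y]$. After the time change $t=s^2/(1-s)^2$, the speed of $Y_t$ is at most $C(n)(|X|+|Z|)$ on $0<s<1$. So there is a random curve $(y_t)_{0\leq t\leq\infty}$ with
\[y_t\overset{d}{=}Y_t,\qquad\dot y_t=V_t(y_t).\]
Any estimate of a function of $Y_t$ holds for the same function of $y_t$.

We take $y_0$ as the steps of $S$. The coordinates of $V_t$ sum to zero, so those of $y_t$ sum to $S_n$ at all times. Since $Y_\infty=(1-\Pi)X+\Pi Z$, we get
\[y_\infty=S_n/n+g,\]
where $g$ has the law of $\Pi Z$ and is independent of $S_n$. Let $B_k^\circ=g_1+\cdots+g_k$.

In model (E), $S_n=0$ and we take $B=B^\circ$. In model (W), we use the bound $\W_p(S_n,\sqrt n\,\xi;\R)\leq C_p(\E|X_1|^{p+2})^{1/p}$, due to Rio \cite{R09} for $p\leq2$ and to Bobkov \cite{Bob} for all $p$. The quantile coupling is optimal for every $p$. It gives a normal variable $B_n$ with variance $n$, defined from $S_n$ and an independent uniform variable, with $S_n-B_n=O(1)$. Then $B_k=B_k^\circ+\frac knB_n$ has the required law. In both models,
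\begin{equation}\label{error}
S_k-B_k=\frac kn(S_n-B_n)-\int_0^\infty v_k(t)dt,\qquad v_k(t)=\sum_{i\leq k}V_t(y_t)_i,
\end{equation}
and the first term is $O(1)$.

\subsection{Proof of the coupling theorem}
By (\ref{sumparts}) and (\ref{velocity}), $v_k(t)$ is the function $\E[\la a^k(t),X-\zeta\ra|Y_t=\cdot\,]$ evaluated at $y_t$.

For $t\leq1$, we have $\la a^k(t),X\ra=O(1)$, and $\la a^k(t),\zeta\ra$ has variance at most $1/(2t)$ as in (\ref{resistance}). For $t\geq1$, Proposition \ref{key} applies to a multiple of $a^k(t)$, by Lemma \ref{heat}. Thus
\begin{equation}\label{vbound}
v_k(t)=O(t^{-1/2})\ \text{ for }t\leq1,\qquad v_k(t)=O\big(r_t^{-2}e^{-t/n^2}\big)\ \text{ for }t\geq1.
\end{equation}
So the ranges $t\leq1$ and $t\geq n^2$ contribute $O(1)$ to (\ref{error}). For $1\leq t\leq n^2$, the proposition gives
\begin{equation}\label{vmain}
v_k(t)=\frac\kappa2\sum_ia_i^k(t)\big((P_ty_t)_i^2-p_{2t}(i,i)\big)+O\big(t^{-17/16}+n^{-1/2}t^{-3/4}\big).
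\end{equation}

It remains to replace $y_t$ by $g$. For $t'\geq1$ and $0\leq t\leq t'$, apply Proposition \ref{key} at time $t'$ to a multiple of $a^i(t+t')-a^{i-1}(t+t')$, which is the $i$-th row of $\Delta P_{t+t'}$. This gives
\begin{equation}\label{smooth}
\big(P_tV_{t'}(y_{t'})\big)_i=O\big(r_{t'}^{-3}e^{-t'/n^2}\big).
\end{equation}
Integrating over $t'\geq t$, we get for $1\leq t\leq n^2$ that
\[(P_ty_t)_i-(P_tg)_i=S_n/n+O(t^{-1/2})=O\big(n^{-1/2}+t^{-1/2}\big).\]
Both terms on the left are $O(t^{-1/4})$, and $\sum_i|a_i^k(t)|\lesssim t^{-1/2}$. By (\ref{slope}) and (\ref{vmain}),
\[v_k(t)=-\kappa\,q_k(t,B^\circ)+O\big(t^{-17/16}+n^{-1/2}t^{-3/4}\big).\]
The remainder has a bounded integral over $[1,n^2]$. So (\ref{error}) gives $S_k-B_k=\kappa M_k+O(1)$.

Lastly, let $d=|k-l|\geq1$. We bound $v_k(t)-v_l(t)$ by (\ref{vbound}) for $t\leq d^2$. For $t\geq d^2$, it is $O(d\,r_t^{-3}e^{-t/n^2})$ by (\ref{smooth}) with $P_0$. Integration gives $O(\log(2+d))$. \hfill$\square$

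\section{Test functionals and the lower bound}
For a functional $\Phi$ on paths, the number $\E\Phi(S)-\E\Phi(B)$ does not depend on the coupling. We will construct $\Phi$ with a gradient close to $f(\hat M)$, and evaluate this number in two couplings. In this section, $f$ is as in Theorem \ref{lower}, $0<\epsilon<1$ is fixed, and $n$ is large. The implied constants may depend on $f$ and $\epsilon$.

\begin{proposition}\label{test}
There are a bounded function $\Phi$ and functions $G_k$, $0<k<n$, on the space of paths, such that for all paths $h$ and $u$,

(a). $|G_k(h)|\leq\|f\|_\infty+2\epsilon$;

(b). $|G(h+u)-G(h)|_1\leq L^{-1}|u|_1$;

(c). $\big|\Phi(h+u)-\Phi(h)-\int_0^1\big(G(h+\tau u),u\big)d\tau\big|\lesssim L^{-1/8}|u|_1$.

\noindent In addition,

(d). $\limsup_{n\to\infty}\E|G(B)-f(\hat M)|_1\leq(2\|f\|_\infty+3)\epsilon$.
\end{proposition}

Each $q(t,\cdot)$ is the gradient of a cubic polynomial. It stays close to a gradient when it is multiplied by a weight that depends only on much larger scales. So we first write $f(\hat M_k)$, up to a small error, as an integral of such weights against $dM_k(s)$.

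\subsection{A bounded stochastic integral}
Let $F(s,y)=\E f(y+\sqrt{1-s}\,\xi)$. Then $|F|\leq\|f\|_\infty$, and $F(0,0)=0$ since $f$ is odd. For an integer $J$ and $\omega\in C[0,1]$ with $\omega(0)=0$, put
\[H(s,\omega)=\partial_yF\big(\tfrac jJ,\omega(\tfrac jJ)\big)\ \text{ for }\tfrac jJ\leq s<\tfrac{j+1}J,\qquad I(s,\omega)=\int_0^sH(\cdot,\omega)d\omega.\]
The integral is a finite sum. By It\^o's formula and Doob's inequality, we can fix $J$ so that the open set
\[\mathcal O=\big\{\omega:\max_s|I(s,\omega)-F(s,\omega(s))|<\epsilon\big\}\]
has Wiener measure greater than $1-\epsilon$. Choose a nonincreasing Lipschitz function $\chi_0$ that equals $1$ up to $\|f\|_\infty+\epsilon$, and $0$ from $\|f\|_\infty+2\epsilon$ on. Define
\[\Gamma(s,\omega)=\chi_0\big(\max_{s'\leq s}|I(s',\omega)|\big),\qquad w=\Gamma H,\qquad\mathcal G(\omega)=\int_0^1w(\cdot,\omega)d\omega.\]
Note that $w(s,\omega)$ depends only on $\omega|_{[0,s]}$.

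\begin{lemma}\label{integral}
Let $\omega,\omega'$ start at $0$ and have total variation at most $L$.

(a). The supremum of $|w(\cdot,\omega)|$ and the total variation of $w(\cdot,\omega)$ are bounded by a constant.

(b). $|\mathcal G(\omega)|\leq\|f\|_\infty+2\epsilon$, and $|\mathcal G(\omega)-f(\omega(1))|<\epsilon$ if $\omega\in\mathcal O$.

(c). If $d(s)$ is the total variation of $\omega-\omega'$ on $[0,s]$, then
\[|w(s,\omega)-w(s,\omega')|\lesssim Ld(s),\qquad|\mathcal G(\omega)-\mathcal G(\omega')|\lesssim L^2d(1).\]
\end{lemma}

\textit{Proof.} (a). $H$ is a bounded function with $J$ steps, and $\Gamma$ is monotone with values in $[0,1]$.

(b). Integration by parts gives $\mathcal G=\Gamma(1)I(1)+\int_0^1I\,d(-\Gamma)$. This is an average of $I$ over times at which $|I|\leq\|f\|_\infty+2\epsilon$. On $\mathcal O$ we have $\Gamma\equiv1$, so $\mathcal G=I(1)$.

(c). On $[0,s]$, $H$ changes by at most $Cd(s)$. So $I$ and $\Gamma$ change by at most $CLd(s)$. This gives the first estimate, and the second follows by integration. \hfill$\square$

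\subsection{Truncated fields}
Let $\Lambda=L^{1/8}$ and $K=e^\Lambda$, so that $K$ exceeds every fixed power of $L$ for large $n$. Let $\chi$ be a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $K\leq t\leq n^2/K$, put
\[\psi_i(t,x)=\big(x^2-\sqrt t\,p_{2t}(i,i)\big)\chi(x/\Lambda),\qquad\Psi_i(t,x)=\int_0^x\psi_i(t,y)dy.\]
Then $|\partial_x\psi_i|\lesssim\Lambda$, $|\psi_i|\lesssim\Lambda^2$ and $|\Psi_i|\lesssim\Lambda^3$.

\begin{definition}
For $1\leq k\leq n$ and a path $h$, let
\[\hat q_k(t,h)=-\frac1{2\sqrt t}\sum_ia_i^k(t)\psi_i\big(t,x_i(t,h)\big)\quad\text{for }K\leq t\leq n^2/K,\]
and $\hat q_k(t,h)=0$ for other $t$. For $s\in\R$, let
\[\omega_k(s,h)=\frac1{\sigma\sqrt L}\int_{n^{2-2s}}^\infty\hat q_k(t,h)dt.\]
\end{definition}

Lemma \ref{heat} (a) gives the deterministic estimates
\begin{equation}\label{det1}
|\hat q_k(t,h)|\lesssim\Lambda^2t^{-1},\qquad|\hat q_k(t,h)-\hat q_i(t,h)|\lesssim\Lambda^2t^{-3/2}|k-i|,
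\end{equation}
\begin{equation}\label{det2}
|\hat q(t,h+u)-\hat q(t,h)|_1\lesssim\Lambda t^{-1}|x(t,u)|_1\lesssim\Lambda t^{-5/4}|u|_1.
\end{equation}
In particular, $\omega_k(\cdot,h)$ has total variation at most $C\Lambda^2\sqrt L\leq L$, and Lemma \ref{integral} applies to its restriction to $[0,1]$.

\subsection{Proof of Proposition \ref{test}}
Let $s(t)=1-\frac{\log t}{2L}$, which is the inverse of $t=n^{2-2s}$. Define
\[G_k(h)=\mathcal G\big(\omega_k(\cdot,h)\big),\qquad w_k(t,h)=w\big(s(Kt),\omega_k(\cdot,h)\big),\]
\[\Phi(h)=\frac1{2\sigma\sqrt L}\int_K^{n^2/K}\frac1n\sum_{i=1}^nw_i(t,h)\Psi_i\big(t,x_i(t,h)\big)\,t^{-3/4}dt.\]
The weight $w_k(t,h)$ only involves $\hat q_k(t',h)$ with $t'\geq Kt$.

Part (a) is contained in Lemma \ref{integral} (b). By Lemma \ref{integral} (c) and (\ref{det2}),
\begin{equation}\label{Glip}
|G(h+u)-G(h)|_1\lesssim L^3\int_K^{n^2/K}|x(t,u)|_1\frac{dt}t\lesssim L^3K^{-1/4}|u|_1,
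\end{equation}
which gives (b).

Next, we prove (c). By Lemma \ref{integral} (c), (\ref{det1}) and (\ref{det2}),
\begin{equation}\label{wlip}
|w_i(t,h)-w_k(t,h)|\lesssim\frac{L^2|i-k|}{(Kt)^{1/2}},\qquad\frac1n\sum_i|w_i(t,h+u)-w_i(t,h)|\lesssim\frac{L^2|u|_1}{(Kt)^{1/4}}.
\end{equation}
Along the segment $h+\tau u$, all factors in $\Phi$ are Lipschitz in $\tau$, so we may apply the product rule and integrate in $\tau$. By the second estimate in (\ref{wlip}), the terms in which the derivative falls on $w_i$ contribute at most
\[C\int_K^{n^2/K}\frac{L^2\Lambda^3|u|_1}{(Kt)^{1/4}}t^{-3/4}dt\lesssim L^4K^{-1/4}|u|_1.\]
The other terms equal $(\tilde G,u)$, where, with all functions evaluated at $h+\tau u$,
\[\tilde G_k=-\frac1{\sigma\sqrt L}\int_K^{n^2/K}\frac1{2\sqrt t}\sum_ia_i^k(t)\,w_i(t)\,\psi_i(t,x_i)\,dt.\]
By the first estimate in (\ref{wlip}) and $\sum_i|a_i^k||i-k|\lesssim1$, replacing $w_i$ by $w_k$ changes $\tilde G_k$ by at most $CL^4K^{-1/2}$. With $\vartheta=\Lambda/(2L)$, the result of this replacement is
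\[\frac1{\sigma\sqrt L}\int_K^{n^2/K}w_k(t)\hat q_k(t)dt=\int_0^1w(s,\omega_k)\,d\omega_k(s+\vartheta).\]
By integration by parts, Lemma \ref{integral} (a) and (\ref{det1}), this differs from $G_k$ by at most
\[C\sup_s|\omega_k(s+\vartheta)-\omega_k(s)|\lesssim\Lambda^3L^{-1/2}=L^{-1/8}.\]
This proves (c).

Lastly, we prove (d). For $u=B-B^\circ$, formula (\ref{slope}) gives $|x(t,u)|_1\leq2t^{1/4}|B_n|/n$. So the first inequality in (\ref{Glip}) yields
\[\E|G(B)-G(B^\circ)|_1\lesssim L^3K^{-1/4}\to0.\]
Since $x_i(t,B^\circ)$ is Gaussian with bounded variance, $\E|\hat q_k(t,B^\circ)-q_k(t,B^\circ)|\lesssim t^{-1}e^{-c\Lambda^2}$ for $K\leq t\leq n^2/K$. By Proposition \ref{clt} (a), the integral of $\E|q_k(t,B^\circ)|$ over the rest of $[1,n^2]$ is at most $C\Lambda$. Hence, uniformly in $k$,
\[\E\max_{0\leq s\leq1}\Big|\omega_k(s,B^\circ)-\frac{M_k(s)}{\sigma\sqrt L}\Big|\to0.\]
Let $k=\lceil yn\rceil$ with $0<y<1$. By Proposition \ref{clt} (b), and since $\mathcal O$ is open, $\omega_k(\cdot,B^\circ)\in\mathcal O$ with probability greater than $1-\epsilon$ for large $n$. Lemma \ref{integral} (b) then gives
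\[\limsup_{n\to\infty}\E|G_k(B^\circ)-f(\hat M_k)|\leq\epsilon+\epsilon(2\|f\|_\infty+2).\]
Integrating over $y$, we get (d). \hfill$\square$

\subsection{Proof of the lower bound theorem}
Let
\[D_n=L^{-1/2}\big(\E\Phi(S)-\E\Phi(B)\big).\]
Take any sequence of couplings for which $U=S-B$ satisfies $\E|U|_p^p\lesssim L^{p/2}$ with some $p>1$. By Proposition \ref{test} (b), $\E|G(B+\tau U)-G(B)|_1\to0$ uniformly in $0\leq\tau\leq1$. By (a), the entries of $G(B+\tau U)-f(\hat M)$ are bounded by $2\|f\|_\infty+2$. So (c), (d) and H\"older's inequality give
\begin{equation}\label{compare}
\limsup_{n\to\infty}\big|D_n-L^{-1/2}\,\E\big(f(\hat M),U\big)\big|\leq C\epsilon^{1-1/p},
\end{equation}
where $C$ does not depend on $\epsilon$.

We apply this first to the coupling of Theorem \ref{coupling}, with $p=2$. There $U_k=\kappa\sigma\sqrt L\,\hat M_k+O(1)$, and by (\ref{average}),
\begin{equation}\label{value}
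\limsup_{n\to\infty}\big|D_n-\kappa\sigma\,\E[\xi f(\xi)]\big|\leq C\epsilon^{1/2}.
\end{equation}
The number $D_n$ is the same for all couplings. Combining (\ref{value}) with (\ref{compare}) for the given couplings, and letting $\epsilon\to0$, we obtain Theorem \ref{lower} (a).

For an arbitrary coupling, Proposition \ref{test} (a) and (c) give
\[|D_n|\leq\big(\|f\|_\infty+2\epsilon+o(1)\big)L^{-1/2}\,\E|S-B|_1.\]
Together with (\ref{value}), this gives Theorem \ref{lower} (b) as $\epsilon\to0$. \hfill$\square$\vspace{0.2cm}

\noindent\textbf{Remark.} For a given $p$, the proofs use only finitely many moments of $\mu$. We have not determined the weakest moment condition under which Theorem \ref{main} (a) holds.

\end{document}
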